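\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{Counting walks rules out involutions\\ in the missing Moore graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\maketitle

\begin{abstract}
It is not known whether there is a Moore graph of degree $57$.
Ishida recently showed, by means of Brauer quotients of $2$-adic permutation lattices, that such a graph has no automorphism of order two.
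We give a short elementary proof of this theorem.
The representation theory is replaced by a single orbit count:
when $N$ is a power of $2$, a cyclic group of order $2N$ rotates the walks of length $N$ from a vertex to its image under an involution,
and it acts freely on those that do not lie in the fixed-point subgraph.
We also prove what we need about that subgraph, so the argument starts from the definition of a Moore graph.
\end{abstract}

\section{Introduction}

A Moore graph of diameter two is a regular graph of diameter two and girth five.
Hoffman and Singleton \cite{HoffmanSingleton} showed that its degree is $2$, $3$, $7$ or $57$, and that each of the first three degrees is realized by exactly one graph.
No example of degree $57$ has been found.
Dalf\'o \cite{Dalfo} surveys the work on this ``missing'' Moore graph.

Much of that work concerns symmetry.
Aschbacher \cite{Aschbacher} proved that the automorphism group cannot have rank three.
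Higman proved that it cannot be transitive on the vertices, by analysing the fixed points of an involution;
his argument appears in the books of Cameron \cite{Cameron} and Brouwer--Haemers \cite{BrouwerHaemers}.
Makhnev--Paduchikh \cite{MakhnevPaduchikh} restricted the structure of a group of even order,
and Ma\v{c}aj--\v{S}ir\'a\v{n} \cite{MacajSiran} bounded the order by $375$ in general and by $110$ in the even case.
In June 2026, Ishida \cite[Theorem 1.1]{Ishida} showed that the even case does not occur.

\begin{theorem}[Ishida]\label{thm:main}
A Moore graph of diameter two and degree $57$ has no automorphism of order $2$.
\end{theorem}

The proof in \cite{Ishida}, the only earlier one that we know, splits the $2$-adic vertex lattice by a spectral idempotent.
It then invokes the theorem that direct summands of permutation lattices are $p$-permutation lattices,
passes to the Brauer quotient to turn a trace into a rank over $\mathbb F_2$,
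and computes this rank from Higman's description of the fixed points.

We prove Theorem \ref{thm:main} by counting walks instead.
For an involutory automorphism $t$ of a finite graph, let $\Fix(t)$ be the subgraph induced on the fixed vertices,
and let $w_n(t)$ be the number of walks $(u_0,\dots,u_n)$ with $u_n=t(u_0)$.
Rotating these walks shows that, for every power $N$ of $2$,
\[
 w_N(t)\equiv\#\{\text{closed walks of length $N$ in }\Fix(t)\}\pmod{2N}
\]
(Lemma \ref{lem:walks}).
In the missing Moore graph, the left side is given by the three eigenvalues and the right side is a count in a star (Section \ref{sec:known}).
Comparing the two makes $w_1(t)$ negative (Section \ref{sec:involutions}).
Apart from elementary counting, we use only the diagonalizability of real symmetric matrices and Euler's theorem on powers modulo an integer.

Several ingredients are borrowed.
The use of traces on eigenspaces and the analysis of the fixed points are Higman's.
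The strategy of determining a trace exactly from the fixed star, by working at the prime $2$, is Ishida's, and we reach the same negative count as he does;
the numbers $w_n(t)$ also appear in \cite[Remark 4.3]{Ishida}.
The rotation is a twisted form of the necklace proof of Fermat's little theorem \cite{Golomb}.
For closed walks, congruences of this kind are classical \cite{HararySchwenk,Zarelua,Steinlein},
and Greaves--Yatsyna \cite{GreavesYatsyna} applied them to equiangular lines.
A related congruence, for the characteristic polynomial of a graph with a fixed-point-free automorphism of odd prime order, is given by Chbili \cite{Chbili}.
Our contribution is the observation that the twisted count can replace all the module theory in the proof of Theorem \ref{thm:main}.
We do not treat the further results of \cite{Ishida} on odd primes and on other graphs.

\section{Basic facts on the missing Moore graph}\label{sec:known}

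Let $\Gamma$ be a Moore graph of diameter two and degree $57$.
Thus $\Gamma$ has no triangles or quadrangles, and any two distinct vertices are joined by exactly one path of length at most two.
Suppose that $t\in\Aut(\Gamma)$ has order $2$.
The facts in this section are known, and we include their proofs.

\subsection{Eigenvalues and traces}

Let $A$ be the adjacency matrix of $\Gamma$, let $J$ be the all-one matrix, and let $\one$ be the all-one vector.
The path property says that $A^2+A=56I+J$.
Hence $A\one=57\cdot\one$, and $(A-7I)(A+8I)$ vanishes on $\one^\perp$.
The real vertex space is therefore the direct sum of the line through $\one$ and the eigenspaces for $7$ and $-8$.

The permutation matrix $T$ of $t$ fixes $\one$ and commutes with $A$, so it preserves these eigenspaces.
Let $\alpha$ and $\beta$ be its traces on the eigenspaces for $7$ and $-8$, respectively.
They are integers because $T^2=I$.
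Since the entries of $A^n$ count walks of length $n$,
\begin{equation}\label{eq:trace}
 w_n(t)=\tr(TA^n)=57^n+\alpha\cdot 7^n+\beta\cdot(-8)^n\qquad(n\ge 0).
\end{equation}
Note that $w_0(t)$ is the number of fixed vertices and $w_1(t)$ is the number of vertices adjacent to their images.

\subsection{The fixed-point subgraph}

Higman showed that $\Fix(t)\cong K_{1,55}$; see \cite[proof of Theorem 3.13]{Cameron} and \cite[Lemma 4]{MakhnevPaduchikh}.
The following weaker statement suffices for us, and its proof is pure counting.
The second step is the standard ``regular or a star'' argument \cite{Singleton,Aschbacher}.

\begin{lemma}[Higman]\label{lem:star}
The graph $\Fix(t)$ is a star $K_{1,m}$ with $m$ odd and $m\ge 55$.
\end{lemma}

\begin{proof}
Let $f(u)$ denote the number of fixed neighbours of a vertex $u$.
If $t$ fixes or swaps two non-adjacent vertices, then it fixes their unique common neighbour.
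Also, a fixed neighbour of $u$ is a neighbour of $t(u)$, and $t$ pairs off the moved neighbours of a fixed vertex.
Hence:
\begin{enumerate}
\item[(a)] the common neighbour of two non-adjacent fixed vertices is fixed;
\item[(b)] if $u$ is moved, then $f(u)=0$ when $u\sim t(u)$, and $f(u)=1$ otherwise;
\item[(c)] if $u$ is fixed, then $f(u)$ is odd.
\end{enumerate}

\emph{The size of $\Fix(t)$.}
Choose a moved vertex $u$, with $u\sim t(u)$ if possible.
Every fixed vertex is joined to $u$ by exactly one path of length one or two, so
\[
 w_0(t)=f(u)+\sum_{v\sim u}f(v).
\]
Suppose that $u\sim t(u)$. Then $f(u)=f(t(u))=0$.
Each of the other $56$ neighbours $v$ of $u$ is moved, and $v\not\sim t(v)$, since otherwise $u,v,t(v),t(u)$ is a quadrangle.
Thus $w_0(t)=56$ by (b).
If instead no vertex is adjacent to its image, then $f=1$ on all moved vertices,
and $w_0(t)=1+f(c)+56$, where $c$ is the fixed neighbour of $u$.
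In summary,
\begin{equation}\label{eq:size}
 w_0(t)=56\qquad\text{or}\qquad w_0(t)=57+f(c)\ \text{ for some fixed vertex $c$}.
\end{equation}

\emph{The shape of $\Fix(t)$.}
Let $y$ and $z$ be distinct non-adjacent fixed vertices, and count the walks $(y,v,v',z)$ in $\Fix(t)$.
By (a), one fixed neighbour $v$ of $y$ is adjacent to $z$, and it lies on no such walk as second vertex, because there are no triangles.
Every other fixed neighbour $v$ of $y$ determines exactly one $v'$, again by (a).
The count is therefore $f(y)-1$, and by symmetry $f(y)=f(z)$.
So vertices of different degrees in $\Fix(t)$ are adjacent.

If $\Fix(t)$ were regular of degree $d$, it would have $1+d+d(d-1)=1+d^2$ vertices by (a).
Then \eqref{eq:size} would give $d^2=55$ or $d(d-1)=56$.
This forces $d=8$, contrary to (c).
Hence the fixed vertices split into two non-empty sets, those of one chosen degree and the rest, with all edges between the two sets present.
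One set is a single vertex because there are no quadrangles, and the other contains no edge because there are no triangles.
So $\Fix(t)$ is a star $K_{1,m}$, where $m$ is odd by (c) and $m\ge55$ by \eqref{eq:size}.
\end{proof}

\section{A congruence for walks}\label{sec:walks}

The next lemma holds for any finite graph.
Walks are sequences of vertices, so closed walks with different starting points are counted separately.

\begin{lemma}\label{lem:walks}
Let $t$ be an involutory automorphism of a finite graph, and let $N$ be a power of $2$.
Then $w_N(t)$ is congruent modulo $2N$ to the number of closed walks of length $N$ in $\Fix(t)$.
\end{lemma}

\begin{proof}
Let $W$ be the set of walks $(u_0,\dots,u_N)$ with $u_N=t(u_0)$, and put
\[
 \sigma(u_0,u_1,\dots,u_N)=\bigl(u_1,\dots,u_N,t(u_1)\bigr).
\]
Since $u_N=t(u_0)\sim t(u_1)$, this defines a map $\sigma\colon W\to W$.
Its $N$th power applies $t$ to every vertex of a walk, so $\sigma^{2N}$ is the identity and the size of each orbit divides $2N$.
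Every proper divisor of $2N$ divides $N$.
Hence an orbit has size $2N$ unless its walks are fixed by $\sigma^N$.
The walks in $W$ fixed by $\sigma^N$ are exactly the closed walks of length $N$ in $\Fix(t)$.
\end{proof}

\section{No involutions}\label{sec:involutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $t\in\Aut(\Gamma)$ has order $2$.
By Lemma \ref{lem:star}, $\Fix(t)\cong K_{1,m}$ with $m$ odd and $m\ge55$.
Let $N\ge2$ be a power of $2$.
A walk in the star alternates between the centre and the leaves, so the star has $2m^{N/2}$ closed walks of length $N$.
By \eqref{eq:trace} and Lemma \ref{lem:walks},
\[
 57^N+\alpha\cdot7^N+\beta\cdot8^N\equiv 2m^{N/2}\pmod{2N}.
\]
Euler's theorem gives $57^N\equiv7^N\equiv1\pmod{2N}$ and $m^{N/2}\equiv1\pmod N$, and $2N$ divides $8^N$.
Thus $1+\alpha\equiv2\pmod{2N}$.
As $N$ can be arbitrarily large, $\alpha=1$.

Now \eqref{eq:trace} with $n=0$ reads $m+1=1+\alpha+\beta$, so $\beta=m-1$.
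With $n=1$ it gives
\[
 w_1(t)=57+7-8(m-1)=72-8m<0,
\]
which is impossible for a number of walks.
\end{proof}

\begin{corollary}\label{cor:odd}
Every Moore graph of diameter two and degree $57$ has an odd number of automorphisms.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main} with Cauchy's theorem.
\end{proof}

\begin{remark}
For $m=55$ we obtain $\beta=54$ and $w_1(t)=-368$, which are the rank and the displacement count found in \cite[Section 6]{Ishida}.
The calculation can also be tested on a graph that exists.
The Petersen graph has eigenvalues $3$, $1$, $-2$, and for an involution fixing a star $K_{1,m}$ the same steps give $w_1(t)=3+1-2(m-1)$.
In $S_5$, a transposition has $m=3$ and $w_1(t)=0$, and a double transposition has $m=1$ and $w_1(t)=4$, as the formula predicts.
\end{remark}

\end{document}
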